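\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convlaw}{\stackrel{d}{\rightarrow}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Behavior near the extinction time in growth-fragmentations, random trees and planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
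\noindent We consider branching systems in which small particles evolve faster than large ones, so that the population dies out at a finite time $\zeta$. We prove that such a system forgets its past as it approaches $\zeta$. Only a few a priori estimates are required: the particles may grow, and no exact scaling property is assumed.

We deduce that non-geometric self-similar growth-fragmentations with negative index, including the critical ones, have a scaling limit at their extinction time under mild assumptions. For a class of Markov branching trees which contains the conditioned Galton--Watson trees in every stable domain of attraction, we show that the last generations converge without rescaling, that the continuum limit describes all intermediate scales, and that the height satisfies a local limit theorem. Finally, we show that the dual of a large critical Boltzmann planar map, generic or dilute, endowed with its first-passage distance, converges locally around the point farthest from the root.
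\end{abstract}

\noindent\emph{AMS subject classifications: 60J80, 60G18, 60J25, 05C80}

\section{Introduction}

This paper is about populations of independent particles, each of which has a size that sets the pace of its evolution. In the \emph{self-similar fragmentations} of Bertoin~\cite{BertoinSSF}, a particle of size $m$ splits at a rate proportional to $m^{\alpha}$. In \emph{growth-fragmentations}~\cite{BertoinGF}, and in the \emph{self-similar Markov trees} of Bertoin, Curien and Riera~\cite{BCR}, particles may also grow. These processes are the scaling limits of many random trees~\cite{HM12} and of random planar maps sliced at heights~\cite{BBCK,BCK}. When $\alpha<0$, the whole population disappears at a finite \emph{extinction time} $\zeta$, which corresponds to the height of the tree or to the radius of the map.

Let $F(t)$ be the ranked sequence of sizes at time $t$. Goldschmidt and Haas~\cite{GH1} showed that $t^{1/\alpha}F((\zeta-t)^+)$ converges in distribution as $t\to0$ for the stable fragmentations. Their proof uses the Williams decomposition of Abraham and Delmas~\cite{AD}; see also Uribe Bravo~\cite{Uribe} for the Brownian case. In~\cite{GH2} they treated finite dislocation measures by Markov renewal theory, and conjectured that the result holds for generic fragmentations. Both proofs concern processes which are exactly self-similar and in which sizes only decrease. On the discrete side, the number of vertices in the last generation and the local behavior of the law of the height are known for Galton--Watson trees with finite variance (Flajolet, Gao, Odlyzko and Richmond~\cite{FGOR}, Kesten and Pittel~\cite{KP}). A local limit theorem for the height is also known for some other families with tractable generating functions~\cite{BF}.

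We study the general question behind these results: \textbf{do the last moments of a branching system have a limiting law, which does not depend on how large the system once was?} We show that they do, under hypotheses which involve neither monotonicity, nor self-similarity, nor exact formulas. There are three applications.

The first, stated in Section~\ref{sec:gf}, concerns self-similar growth-fragmentations. We obtain
\[
t^{1/\alpha}F((\zeta-t)^+)\convlaw F_\infty(1)\quad\text{as }t\to0,
\]
together with the convergence of the whole time-reversed process, of the last fragment, and of the genealogical tree seen from its highest point (Theorem~\ref{thm:gf}). This covers the growth-fragmentations which arise from planar maps. It also covers the critical case, in which the finiteness of $\zeta$ has itself been studied only recently, by A\"id\'ekon, Hu and Shi~\cite{AHS} and Curien, Hu and Qian~\cite{CHQ}. Fragmentations with an infinite dislocation measure are a special case.

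The other two applications are discrete, and are stated in Section~\ref{sec:discrete}. The scaling limit of a tree with height of order $a_n$ says nothing about its last $o(a_n)$ generations. For Markov branching trees we describe these generations at every scale, down to the deepest leaves (Theorems~\ref{thm:meso} and~\ref{thm:micro}), and we prove a local limit theorem for the height (Theorem~\ref{thm:llt}). For first-passage percolation on the duals of Boltzmann maps, including those with vertices of large degree, we prove that the neighborhood of the farthest point from the root converges (Theorem~\ref{thm:maps}). As far as we know, these results are new outside the cases mentioned above.

All of them follow from one loss of memory theorem, which is stated in Section~\ref{sec:general}. As in~\cite{GH2}, we follow the ancestral line of the last survivor. However, we never condition on the value of $\zeta$. We reveal everything except the descendants of the current ancestor, and these are then only conditioned to outlive a known deadline. We show that, within a bounded number of scales, there is very probably an ancestor whose deadline is negligible, so that the system starts afresh there. A maximum principle, modelled on the proof of the renewal theorem by Erd\H{o}s, Feller and Pollard~\cite{EFP} and Feller~\cite[Section XI.2]{Feller}, then gives convergence. The method does not provide explicit formulas for the limits.

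Section~\ref{sec:technical} contains preliminary lemmas, and the general theorems are proved in Section~\ref{sec:memory}. Sections~\ref{sec:proofgf}, \ref{sec:proofdiscrete} and~\ref{sec:llt} deal with the applications. Throughout, $c$ and $C$ are positive finite constants whose values may change.

\section{Self-similar growth-fragmentations}\label{sec:gf}

We use the construction of~\cite{BertoinGF,BCR}. Fix $\alpha<0$. Let $\Lambda$ be a $\sigma$-finite measure on the sequences $\mathbf y=(y_0;y_1,y_2,\dots)\in\R\times[-\infty,\infty)^{\N}$ such that $\int(1\wedge y_0^2)\Lambda(\dd\mathbf y)<\infty$. Take a Poisson point process of intensity $\dd s\,\Lambda(\dd\mathbf y)$. Let $\xi$ be a L\'evy process started from $0$, with any drift and Gaussian part, whose jumps are the coordinates $y_0$ of the atoms.

A \emph{cell} of initial size $x$ has size $xe^{\xi(s)}$ at age $x^{-\alpha}\int_0^se^{-\alpha\xi(r)}\dd r$, and disappears at the age corresponding to $s=\infty$. At each atom $(s,\mathbf y)$ it gives birth to cells of sizes $xe^{\xi(s-)+y_i}$, $i\ge1$, cells of size $0$ being ignored. These evolve independently according to the same rule.

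Start from one cell of size $1$. We write $F(t)$ for the ranked sizes of the cells alive at time $t$, with $F(t)=F(0)$ for $t<0$, and $\zeta$ for the supremum of the times at which some cell is alive. The descendants of a cell after time $t$ are understood to include the cell itself. The \emph{genealogical tree} $\mathcal T$ is the real tree obtained by grafting the life of each cell on that of its mother and taking the completion.

We make three assumptions.
\begin{itemize}
\item[(G1)] There exists $\gamma>0$ such that
\[
\kappa(\gamma):=\log\E\big[e^{\gamma\xi(1)}\big]+\int\sum_{i\ge1}e^{\gamma y_i}\Lambda(\dd\mathbf y)\le0 .
\]
\item[(G2)] There exists $\theta>0$ such that $\int_{\{y_0<-1\}}e^{-\theta y_0}\Lambda(\dd\mathbf y)<\infty$.
\item[(G3)] $\Lambda(\sup_{i\ge0}y_i<0)>0$, and $-\xi$ is not a subordinator with positive drift.
\end{itemize}
Assumption (G1) is the usual condition against local explosion; the \emph{critical} case is that in which $\min\kappa=0$. Assumption (G2) prevents a cell from being destroyed at a stroke. It is automatic for binary splits when the cell follows the larger piece. Assumption (G3) asks that some splits produce only pieces smaller than the parent, and excludes cells which erode without ever growing. The system is \emph{geometric} if, for some $r>1$, all sizes almost surely belong to $r^{\Z}$. Geometric systems have to be excluded in general, as shown in~\cite{GH2}.

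\begin{theorem}[Growth-fragmentations]\label{thm:gf}
Assume \textup{(G1)--(G3)} and that the system is not geometric. Almost surely, $\zeta$ is finite and, for each $t<\zeta$, exactly one cell alive at time $t$ has descendants alive up to time $\zeta$. Let $F_*(t)$ be its size, with $F_*(t)=1$ for $t<0$ and $F_*(t)=0$ for $t\ge\zeta$. The tree $\mathcal T$ is compact and has a unique highest point $x_*$. Moreover, the following hold as $\epsilon\to0$.

\textup{(i)} For every $p>\gamma$,
\[
\Big(\epsilon^{1/\alpha}(F,F_*)\big((\zeta-\epsilon t)-\big),\,t\ge0\Big)\convlaw\big((F_\infty,F_{\infty,*})(t),\,t\ge0\big)
\]
in the Skorokhod space of paths with values in $\ell^p\times\R$. The limit is self-similar, and almost surely $F_{\infty,*}(t)>0$ for all $t>0$. In particular, $t^{1/\alpha}F((\zeta-t)^+)\convlaw F_\infty(1)$ as $t\to0$.

\textup{(ii)} The pointed tree $(\epsilon^{-1}\mathcal T,x_*)$ converges in distribution, in the local Gromov--Hausdorff topology, to a scale-invariant pointed tree $\mathcal T_\infty$.
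\end{theorem}

The proof also gives (i) for $p=\gamma$ whenever $F$ is c\`adl\`ag in $\ell^\gamma$. More generally, it applies to any local observable on which dilations act continuously; see Proposition~\ref{prop:observable}.

A conservative fragmentation with dislocation measure $\nu\ne0$ and no erosion is obtained by taking for $\Lambda$ the image of $\nu$ under $\mathbf s\mapsto(\log s_1;\log s_2,\dots)$, and for $\xi$ the sum of its jumps. Then (G1) holds with $\gamma=1$, (G3) holds, and (G2) reads
\begin{equation}\label{eq:numoment}
\int_{\{s_1<1/2\}}s_1^{-\theta}\,\nu(\dd\mathbf s)<\infty\quad\text{for some }\theta>0.
\end{equation}
In this case $\mathcal T$ is the fragmentation tree of Haas and Miermont~\cite{HM04}.

\section{Random trees and planar maps}\label{sec:discrete}

\subsection{Markov branching trees}

Let $(T_n)$ be a family of finite random rooted trees whose vertices carry positive integer \emph{masses}. The root of $T_n$ has mass $n$, and the masses of its children add up to at most $n$. Given these masses $n_1,n_2,\dots$, the subtrees above the root are independent and distributed as $T_{n_1},T_{n_2},\dots$. In the examples, the mass of a vertex is the number of leaves or of vertices in its subtree. Finitely many values of $n$ may be forbidden.

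We give $T_n$ the measure for which the subtree of each vertex has the mass of that vertex. Let $H_n$ be the height of $T_n$, let $F^{(n)}(k)$ be the ranked masses in generation $k$, and set $\lambda_n=F^{(n)}_1(1)$. Let $(a_n)$ be regularly varying with index $-\alpha>0$. Consider the following conditions.
\begin{itemize}
\item[(M1)] With distances divided by $a_n$ and masses by $n$, $T_n$ converges in distribution, in the rooted Gromov--Hausdorff--Prokhorov sense, to the tree of a conservative fragmentation without erosion, of index $\alpha$, whose dislocation measure $\nu\ne0$ satisfies \eqref{eq:numoment}.
\item[(M2)] There exists $\theta>0$ such that, for all $n$ and all $m\ge1$,
\[
\E[1-\lambda_n/n]\ge c/a_n\qquad\text{and}\qquad\P(H_n<m)\le C(m/a_n)^{1+\theta}.
\]
\item[(M3)] There exist $1/2<r_1<r_2<1$ such that $\P(\lambda_n=k)\ge c/(na_n)$ for all large $n$ and all integers $k\in[r_1n,r_2n]$.
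\end{itemize}
General criteria for (M1) are given in~\cite{HM12}. Condition (M3) is a form of aperiodicity. Write $(b_h)$ for an asymptotic inverse of $(a_n)$.

\begin{theorem}[Intermediate scales]\label{thm:meso}
Assume \textup{(M1)} and \textup{(M2)}, and that the limiting fragmentation is not geometric. Let $h=h_n$ be integers such that $h\to\infty$ and $h/a_n\to0$. Then the tree $h^{-1}T_n$, pointed at its first vertex of maximal height, converges in distribution to $\mathcal T_\infty$. Moreover, for the topology of pointwise convergence,
\[
b_h^{-1}F^{(n)}\big((H_n-h)^+\big)\convlaw F_\infty(1).
\]
\end{theorem}

\begin{theorem}[The last generations]\label{thm:micro}
Assume \textup{(M1)--(M3)}. For each fixed $h$, the forest of the subtrees of $T_n$ rooted in generation $(H_n-h)^+$ converges in total variation to a random finite forest. In particular, the number of vertices at maximal height converges in distribution.
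\end{theorem}

\begin{theorem}[Local limit theorem]\label{thm:llt}
Assume \textup{(M1)--(M3)}. Then $\zeta$ has a density $f$ and
\[
\int_0^\infty\big|a_n\P(H_n=\lfloor a_nt\rfloor)-f(t)\big|\,\dd t\to0 .
\]
\end{theorem}

\begin{corollary}\label{cor:examples}
These three theorems apply to
\begin{itemize}
\item[\textup{(i)}] Galton--Watson trees conditioned to have $n$ vertices, for any critical aperiodic offspring law in the domain of attraction of a stable law with index in $(1,2]$;
\item[\textup{(ii)}] Aldous' beta-splitting trees with parameter in $(-2,-1)$, and Ford's trees with parameter in $(0,1)$.
\end{itemize}
\end{corollary}

In case (i), $F_\infty(1)$ is, up to a constant factor, the limit constructed in~\cite{GH1}.

\subsection{Planar maps}

Let $\mathbf q=(q_k,k\ge1)$ be a weight sequence which is critical of type $a\in(2,5/2]$, in the terminology of~\cite{Curien}. The value $a=5/2$ is the generic case, which contains quadrangulations. The values $a<5/2$ form the dilute regime, in which there are large faces. The facts that we need are recalled in Section~\ref{sec:proofmaps}.

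Pick a rooted bipartite planar map whose root face has degree $2\ell$, with probability proportional to the product of $q_{\deg(f)/2}$ over its other faces $f$. Give the edges of its dual independent exponential lengths of mean $1$, and view the result as a metric graph $\mathfrak M_\ell$. Its root is the vertex dual to the root face.

\begin{theorem}[The farthest point of a map]\label{thm:maps}
Almost surely, $\mathfrak M_\ell$ has a unique point $o_\ell$ at maximal distance from the root. For every $h>0$, the ball of radius $h$ around $o_\ell$, viewed as a pointed finite metric graph, converges in distribution as $\ell\to\infty$. In fact, the probability that it belongs to any given Borel set converges.
\end{theorem}

\section{General branching systems}\label{sec:general}

We now state the results from which the preceding ones derive. Let $E\subset(0,\infty)$ be an unbounded Borel set. We consider a Galton--Watson tree $T$ with types in $E$, whose vertices are words on the alphabet $\N$. Each vertex $u$ has a \emph{size} $X_u\in E$ and receives a \emph{mark}, in some standard Borel space, whose conditional law depends only on $X_u$. The mark specifies the children of $u$, which may be infinitely many, and their sizes. It may contain further information. Under $\P_x$ the root has size $x$.

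We write $|u|$ for the generation of $u$, $T_u$ for the marked subtree rooted at $u$, and $H$ and $H_u$ for the heights of $T$ and $T_u$. A vertex counts as its own ancestor, and $v\preceq u$ means that $v$ is an ancestor of $u$. Sizes are measured in units of time, so that $H$ will be of order $x$ under $\P_x$.

Let $V:(0,\infty)\to(0,\infty)$ be a Borel function such that, for some $0<\gamma_1\le\gamma_2$,
\begin{equation}\label{eq:V}
c(y/x)^{\gamma_1}\le V(y)/V(x)\le C(y/x)^{\gamma_2},\qquad0<x\le y.
\end{equation}
Set $W_n=\sum_{|u|=n}V(X_u)$. Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] $\E_x[W_1]\le V(x)$ and $\P_x(H\ge n)\le CV(x)/V(n)$ for all $x\in E$ and $n\ge1$.
\item[(H2)] For each $\delta>0$ there exists $\eta>0$ such that, for all large $n$ and all $x\in E$,
\[
\E_x\Big[\sum_{|u|=n}V(X_u)\I{X_v\le\eta n\text{ for all }v\preceq u}\Big]\le\delta V(x).
\]
\item[(H3)] There exists $\theta\in(0,1]$ such that $\P_x(H<n)\le C(n/x)^{1+\theta}$ for all $x\in E$ and $n\ge1$.
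\item[(H4)] For all $s>0$, $\liminf_{x\to\infty}\P_x(H>sx)>0$ and $\liminf_{x\to\infty}\P_x(H<sx)>0$.
\end{itemize}
Hypothesis (H2) says that a line of small particles cannot last long. The exponent larger than $1$ in (H3) rules out the sudden death of large particles.

By (H1), $H$ is finite. The \emph{last line} is the set of ancestors of the lexicographically first vertex of generation $H$. For a word $u$, let $\G_u$ be the $\sigma$-field generated by the marks outside $T_u$. For a random vertex $U$, let $\G_U$ be generated by $U$ and the marks outside $T_U$.

\begin{definition}
A measurable function $G$ of the marked tree is \emph{$h$-terminal} if, almost surely, $G(T)=G(T_u)$ whenever $H\ge h$ and $u$ is an ancestor of all the vertices of generation $H-h$. It is \emph{terminal} if it is $h$-terminal for some $h$.
\end{definition}

\begin{theorem}[Loss of memory]\label{thm:memory}
Assume \textup{(H1)--(H4)}. For each $\epsilon>0$ there exists $K$ with the following property. Let $h\ge1$, $y\ge Kh$ and $x\ge Ky$. Then under $\P_x$ there is a random vertex $U$ of the last line, defined with probability at least $1-\epsilon$, such that $X_U\in[y,Ky]$ and, conditionally on $\G_U$,
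\begin{itemize}
\item[\textup{(a)}] the law of $T_U$ is within $\epsilon$ of $\P_{X_U}$ in total variation;
\item[\textup{(b)}] with probability at least $1-\epsilon$, $U$ is an ancestor of all the vertices of generation $H-h$.
\end{itemize}
Consequently, if $G$ is $h$-terminal with values in $[0,1]$ and $\phi(x)=\E_x[G]$, then
\begin{equation}\label{eq:sandwich}
\inf_{E\cap[y,Ky]}\phi-3\epsilon\le\phi(x)\le\sup_{E\cap[y,Ky]}\phi+3\epsilon .
\end{equation}
\end{theorem}

The point is that $K$ does not depend on the ratio $x/y$. To obtain convergence we also need to exclude periodicity, and the following is one way of doing so.
\begin{itemize}
\item[(H5)] There exist $q>1$, $j\in\N$, $c_0>0$ and, for all large $k$, probability measures $\mu_k$ on $E_k:=E\cap[q^k,q^{k+1})$ such that
\[
\P_x(\exists u:X_u\in B)\ge c_0\mu_k(B)\quad\text{for all }x\in E_{k+j}\cup E_{k+j+1}\text{ and all Borel }B\subset E_k .
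\]
\end{itemize}

\begin{theorem}[Convergence]\label{thm:conv}
Assume \textup{(H1)--(H5)}. Then $\E_x[G]$ converges as $x\to\infty$, for every bounded terminal $G$.
\end{theorem}

By the Vitali--Hahn--Saks theorem, the law of any terminal random variable then converges setwise to a probability measure.

\section{Technical background}\label{sec:technical}

We first describe the last line, and then give criteria for the hypotheses. We will use the following standard consequence of the first inequality in (H1). If $\mathcal L$ is the set of vertices which are the first on their ancestral line to have a given property, depending on the sizes along that line, then $\E_x[\sum_{u\in\mathcal L}V(X_u)]\le V(x)$. In particular,
\begin{equation}\label{eq:max}
\P_x(\exists u:X_u\ge z)\le CV(x)/V(z).
\end{equation}

\subsection{The last line}

Every vertex which is neither an ancestor nor a descendant of $u$ lies to the left or to the right of $u$ in lexicographic order. The \emph{deadline} $R_u$ is the least integer $r\ge0$ such that $|v|<|u|+r$ for all $v$ to the left of $u$, and $|v|\le|u|+r$ for all $v$ to the right of $u$. Both $X_u$ and $R_u$ are $\G_u$-measurable, and
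\[
u\text{ is on the last line}\iff H_u\ge R_u .
\]
In that case the last line of $T_u$ is the rest of the last line of $T$. Note also that
\begin{equation}\label{eq:compose}
R_{uv}=\max\big(R_u-|v|,\,R_v(T_u)\big).
\end{equation}
We call a vertex \emph{$\rho$-free} if it is on the last line and $R_u\le\rho X_u$. The root is $\rho$-free for every $\rho$.

\begin{lemma}\label{lem:markov}
For each word $u$, let $B_u\in\G_u$. Let $U$ be the first vertex $u$ of the last line for which $B_u$ holds, if there is one. Conditionally on $\G_U$, the tree $T_U$ has law $\P_{X_U}(\,\cdot\mid H\ge R_U)$.

Assume moreover \textup{(H3)}, and that $U$ is $\rho$-free with $\rho\le1$ and $X_U\ge(h+1)/\rho$. Then \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:memory} hold with $C\rho$ in place of $\epsilon$, where $C$ depends only on the constant in \textup{(H3)}.
\end{lemma}

\begin{proof}
We have $\G_v\subset\G_u$ for $v\preceq u$. Hence $\{U=u\}$ is the intersection of $\{H_u\ge R_u\}$ with an event of $\G_u$. Given $\G_u$, the tree $T_u$ has law $\P_{X_u}$, and the first claim follows.

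For the second, (H3) shows that $\{H<R_U+h+1\}$ has $\P_{X_U}$-probability at most $C\rho$. This gives (a). If $H_U\ge R_U+h+1$, then every vertex outside $T_U$ has generation at most $|U|+R_U<H-h$. This gives (b).
\end{proof}

\begin{lemma}\label{lem:dust}
Assume \textup{(H1)}. Let $s>0$ be such that $\liminf_{x\to\infty}\P_x(H<sx)>0$, and let $M>0$. There exists $c>0$ such that, for all large real $x$,
\[
\prod_i\P_{x_i}(H<sx)\ge c\quad\text{whenever }\sup_ix_i\le x\text{ and }\sum_iV(x_i)\le MV(x).
\]
\end{lemma}

\begin{proof}
Let $p_i=\P_{x_i}(H\ge sx)$. Then $p_i\le CV(x_i)/V(x)$, so $\sum_ip_i\le CM$. The factors with $p_i\le1/2$ have product at least $e^{-2CM}$. There are at most $2CM$ other factors. For these, \eqref{eq:V} gives $x_i\ge cx$, and so $1-p_i\ge\P_{x_i}(H<sx_i)$ is bounded below.
\end{proof}

Let $\mathcal F_n$ be generated by the marks in the generations before $n$.

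\begin{lemma}\label{lem:isolate}
Assume \textup{(H1)} and \textup{(H4)}. For all $\rho>0$ and $b>1$ there exists $c>0$ such that the following holds for all large $x$. Let $S$ be an $(\mathcal F_n)$-stopping time and $v$ an $\mathcal F_S$-measurable vertex of generation $S$. On the event $\{S<\infty,\ W_S\le bV(x),\ X_v\ge x/b\}$,
\[
\P_x(v\text{ is }\rho\text{-free}\mid\mathcal F_S)\ge c .
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor\rho x/b\rfloor$. It suffices that $H_v\ge r$ and that $H_w<r$ for all the other vertices $w$ of generation $S$. These events are conditionally independent. The first has probability bounded below by (H4). By \eqref{eq:V}, all sizes in generation $S$ are at most $b'x$ for a constant $b'$, so Lemma~\ref{lem:dust}, with $b'x$ in place of $x$, applies to the second.
\end{proof}

\subsection{Criteria for the hypotheses}

Consider a branching system of particles in continuous time, whose sizes are right-continuous along ancestral lines and which is alive exactly during $[0,\zeta)$. Its \emph{skeleton} is the Galton--Watson tree whose generation $n$ consists of the particles alive at time $n$. The mark of a vertex records the evolution of its descendants during one unit of time. Thus $H<n$ if and only if $\zeta\le n$, for integer $n$.

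A Galton--Watson tree is itself such a system, if generation $n$ is kept alive during $[n,n+1)$. In that case Markov properties are used only at integer times.

\begin{lemma}\label{lem:spine}
Suppose that there is a killed strong Markov process $Y$ such that, for all $t\ge0$ and all measurable $f\ge0$,
\begin{equation}\label{eq:m21}
\E_x\Big[\sum_iV(X_i(t))f(X_i(s),s\le t)\Big]=V(x)\,\E_x\big[f(Y(s),s\le t);\ Y\text{ is alive at time }t\big].
\end{equation}
Here the sum is over the particles alive at time $t$, and $X_i(s)$ is the size of the ancestor at time $s$. Suppose also that
\begin{itemize}
\item[\textup{(i)}] for some $\iota>0$, all $0<y\le z$ and all starting points, the mean time spent by $Y$ in $(0,y]$ before it exceeds $z$ is at most $Cz(y/z)^\iota$;
\item[\textup{(ii)}] $\P_x(Y\text{ visits }(0,x/2]\text{ during }[0,1))\to0$ as $x\to\infty$.
\end{itemize}
Then the skeleton satisfies \textup{(H1)} and \textup{(H2)}. Condition \textup{(i)} holds if $Y$ is killed at rate (or, in discrete time, with probability) at least $c/x$ when it is at $x$.
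\end{lemma}

\begin{proof}
By \eqref{eq:m21} and the branching property, $\sum_iV(X_i(t))$ is a supermartingale. The maximal inequality along rational times and right-continuity show that some size exceeds $n$ with probability at most $CV(x)/V(n)$.

For $k\ge0$, let $I_k=(2^{-k-1}n,2^{-k}n]$, and let $O_k$ be the time spent by $Y$ in $I_k$ before it exceeds $n$. By (i) and the Markov property (Kac's moment formula), $\E_x[O_k^p]\le p!\,(Cn2^{-\iota k})^p$ for $p\in\N$. Choose $t_k$ proportional to $n2^{-\iota k/2}$, with $\sum_k2t_k=n$.

If $H\ge n$ and no size exceeds $n$, then for some $k$ some line spends time at least $2t_k$ in $I_k$. Count the particles in $I_k$ whose line has not exceeded $n$ and has already spent time $t_k$ in $I_k$. On the event considered, the time integral of this number is at least $t_k$. By \eqref{eq:m21}, the mean of the integral is at most $CV(x)V(2^{-k}n)^{-1}\E_x[(O_k-t_k)^+]$. Hence
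\[
\P_x(H\ge n)\le C\frac{V(x)}{V(n)}\Big(1+\sum_{k\ge0}2^{k\gamma_2}\,\E_x\big[(O_k/t_k)^p\big]\Big).
\]
The series is bounded uniformly in $n$ and $x$ if $\iota p>2\gamma_2$. This proves (H1).

By (i) and Markov's inequality, $Y$ stays alive and below $2\eta n$ during $[0,n-1]$ with probability at most $C\eta$. By (ii) and the strong Markov property, the probability that it exceeds $2\eta n$ during $[0,n-1]$ and is at most $\eta n$ at the next integer time tends to $0$ as $n\to\infty$, uniformly in $x$. With \eqref{eq:m21}, this proves (H2).

Under the last assumption of the lemma, the mean total time spent in $(0,y]$ is at most $y/c$, since $Y$ is killed at most once.
\end{proof}

For the next lemma, we follow one line of descent up to a stopping time $S$, at which it is still alive and has size $Z_0$. Let $Z_1,Z_2,\dots$ be the initial sizes of the particles which have left the line by then. We suppose that, given the history of the line, the systems issued from all these particles are independent with laws $\P_{Z_i}$, $i\ge0$.

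\begin{lemma}\label{lem:line}
\textup{(i)} Suppose that, for some $\theta\in(0,1]$, we can choose $S$ so that $\E_x[1+(x/Z_0)^\theta;\,S\le t]\le Ct/x$ for all $t\ge1$ and all large $x$. Then \textup{(H3)} holds.

\textup{(ii)} Assume \textup{(H1)}. Suppose that we can choose $S$ and $r<1$ so that $\E_x[\sum_{i\ge0}V(Z_i)]\le V(x)$ and, for all $\epsilon>0$,
\[
\liminf_{x\to\infty}\P_x\Big(S\le\epsilon x,\ \sup_{i\ge0}Z_i\le rx\Big)>0 .
\]
Then $\liminf_{x\to\infty}\P_x(H<sx)>0$ for all $s>0$.
\end{lemma}

\begin{proof}
(i) We have $\P_x(\zeta\le t)\le\E_x[\P_{Z_0}(\zeta\le t);\,S\le t]$. This first gives $\P_x(\zeta\le t)\le\min(1,Ct/x)\le C(t/x)^\theta$, a bound which extends to all $x$ because $t\ge1$. Inserting it on the right-hand side gives (H3).

(ii) Let $s_0$ be the infimum of the values $s$ for which the conclusion holds. It is finite by (H1). By Markov's inequality, the event in the statement still has probability bounded below if we also require $\sum_iV(Z_i)\le MV(x)$, with $M$ large. Lemma~\ref{lem:dust}, with $rx$ in place of $x$, then gives $s_0\le2\epsilon+r(s_0+\epsilon)$. Letting $\epsilon\to0$ shows that $s_0=0$.
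\end{proof}

\section{Loss of memory}\label{sec:memory}

In this section we assume (H1)--(H4) and prove Theorems~\ref{thm:memory} and~\ref{thm:conv}. The main step is to show that deadlines cannot stay large over many consecutive scales.

\begin{lemma}\label{lem:gaps}
There exist $A,y_0\ge1$ with the following property. For each $\epsilon>0$ there exists $K$ such that, for all $x\ge y\ge y_0$,
\[
\P_x\big(\text{some $A$-free vertex has size in }[y,Ky]\big)\ge1-\epsilon .
\]
\end{lemma}

\begin{proof}
Let $\eta\le1$ be given by (H2) for $\delta=4^{-(\gamma_2+3)}$, and set $A=3/\eta$. Choose $y_0$ so large that (H2) applies for $n\ge y_0$ and that $\P_x(H\ge Ax)$ is bounded below for $x\ge y_0$. By Lemma~\ref{lem:markov}, if $U$ is the first $A$-free vertex with size in a given subset of $[y_0,\infty)$, then
\begin{equation}\label{eq:dominate}
\P_x(T_U\in\cdot\mid\G_U)\le C\,\P_{X_U}(T\in\cdot\,).
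\end{equation}

Suppose that no $A$-free vertex has size in $[y,Ky]$. Let $w$ be the last $A$-free vertex of size at least $y$. It exists, since the root is one, and $X_w>Ky$. Every later vertex $v$ of the last line satisfies $X_v<y$ or $AX_v<R_v\le H_v$, and therefore
\begin{equation}\label{eq:slow}
X_v<\max(y,H_v/A).
\end{equation}
Let $D(z)$ be the event that the last line contains a vertex $w$ with $X_w\ge z$, after which \eqref{eq:slow} always holds. Let $U_k$ be the first $A$-free vertex with size in $[2^ky,2^{k+1}y)$. We have shown that $T_{U_k}\in D(2^ky)$ for some $k$ with $2^{k+1}>K$. By \eqref{eq:dominate}, it is now enough to prove that
\begin{equation}\label{eq:D}
\P_{x}(D(z))\le C\Delta^{-c}\quad\text{for }z\le x\le2z,\text{ whenever }\Delta:=z/y\text{ is large}.
\end{equation}
Set $m=\lceil y\sqrt\Delta\rceil$ and $N=z\Delta^{\theta/4}$. We distinguish three cases.

$\bullet$ $H>N$. By (H1) and \eqref{eq:V}, this has probability at most $C\Delta^{-\gamma_1\theta/4}$.

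$\bullet$ $H\le N$ and $H_w<m$. Let $i=\lfloor|w|/m\rfloor$, and let $w'$ be the first ancestor of $w$ with $|w'|\ge im$ and $X_{w'}\ge z$. Then $H_{w'}=H-|w'|<2m$. For a given $i$, the mean number of vertices which are the first on their line to have generation at least $im$ and size at least $z$ is at most $CV(x)/V(z)\le C$. We apply (H3) to their subtrees and sum over $0\le i\le N/m$. The probability of this case is at most
\[
C\,\frac Nm\Big(\frac mz\Big)^{1+\theta}\le C\Delta^{-\theta/4}.
\]

$\bullet$ $H\le N$ and $H_w\ge m$. Then \eqref{eq:slow} holds on the last line in all generations greater than $H-m$. Let $n=\lceil Ay\rceil$ and $t=n\lfloor H/n\rfloor$. Let $J$ be the largest integer such that $(2^J+1)n\le m$. Then $2^J\ge c\sqrt\Delta$ and $t-2^Jn>H-m\ge0$.

Fix $0\le j<J$. Between generations $t-2^{j+1}n$ and $t-2^jn$, the vertices $v$ of the last line have $H_v\le3\cdot2^jn$, and so $X_v\le\eta2^jn$. Thus there is a vertex $u$ in generation $t-n$ whose ancestral line obeys these $J$ constraints and for which $H_u\ge n$.

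For a fixed value of $t$, we use (H1) up to generation $t-2^Jn$, then (H2) on each of the $J$ blocks, and then (H1) for the event $H_u\ge n$. The mean number of such vertices $u$ is at most
\[
C\delta^J\,V(x)/V(n)\le C\Delta^{-\gamma_2-3}\Delta^{\gamma_2}.
\]
There are at most $N/n+1\le C\Delta^2$ possible values of $t$, so this case has probability at most $C/\Delta$.

This proves \eqref{eq:D}, and the lemma.
\end{proof}

Next we show that a moderate deadline is followed by a negligible one with probability bounded below.

\begin{lemma}\label{lem:trial}
For each $\rho>0$ there exist $b>1$ and $p>0$ such that, for all large $x$,
\[
\P_x\big(\text{some $\rho$-free vertex $v$ has $|v|\ge Ax$ and }X_v\in[x/b,bx]\big)\ge p .
\]
\end{lemma}

\begin{proof}
Let $n=\lceil Ax\rceil$. By (H4), $\P_x(H\ge3n)\ge3c_1$ for some $c_1>0$. Consider the event that some vertex of generation $3n$ has all its ancestors in generations $n$ to $2n$ of size at most $\eta' n$. By (H1) and (H2), it has probability at most $c_1$ if $\eta'$ is small enough.

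Let $S$ be the first generation from $n$ onwards which contains a vertex of size greater than $\eta' n$, and let $v$ be the first such vertex. Then $\P_x(S<\infty)\ge2c_1$. Since $W$ is a supermartingale, $\P_x(S<\infty,\ W_S\le V(x)/c_1)\ge c_1$. On this event $X_v\le Cx$ by \eqref{eq:V}, and Lemma~\ref{lem:isolate} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Choose $\rho$ so that the bound $C\rho$ of Lemma~\ref{lem:markov} is at most $\epsilon$. We will take for $U$ the first $\rho$-free vertex with size in $[y,Ky]$. By that lemma, it suffices to find $K$ such that $U$ exists with probability at least $1-\epsilon$, for all large $y$ and all $x\ge Ky$. The condition $y\ge Kh$ takes care of the remaining requirements once $K$ is enlarged.

Let $b$ and $p$ be given by Lemma~\ref{lem:trial}, and put $\epsilon'=p\epsilon/4$. Let $K_0$ be given by Lemma~\ref{lem:gaps} for $\epsilon'$. Choose $J$ with $(1-p)^J\le\epsilon/2$. For a large constant $Q$, set
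\[
K=b^2K_0Q^J,\qquad y_j=byQ^{J-j},\quad0\le j\le J .
\]
Let $N_j$ be the event that no $\rho$-free vertex has size in $[y_j/b,Ky]$. For $j\ge1$, let $U_j$ be the first $A$-free vertex with size in $[y_j,K_0y_j]$. Let $N_j'\in\G_{U_j}$ be the event that $U_j$ exists and that none of its strict ancestors is $\rho$-free with size in $[y_{j-1}/b,Ky]$.

On $N_j'\setminus N_{j-1}$, the tree $T_{U_j}$ contains a vertex of size at least $Qy_j/b$. By \eqref{eq:dominate} and \eqref{eq:max}, we may choose $Q$ so that
\[
\P_x(N_j')\le\P_x(N_{j-1})+\epsilon'.
\]

The event of Lemma~\ref{lem:trial} for the tree $T_{U_j}$ implies $H_{U_j}\ge AX_{U_j}\ge R_{U_j}$. By Lemma~\ref{lem:markov}, it therefore has conditional probability at least $p$ given $\G_{U_j}$. By \eqref{eq:compose}, the vertex which it provides is $\rho$-free in $T$. Its size lies in $[y_j/b,bK_0y_j]$, so $N_j$ fails. Since $N_j\cap\{U_j\text{ exists}\}\subset N_j'$, we obtain
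\[
\P_x(N_j)\le\epsilon'+(1-p)\P_x(N_j')\le2\epsilon'+(1-p)\P_x(N_{j-1}).
\]
Hence $\P_x(N_J)\le(1-p)^J+2\epsilon'/p\le\epsilon$, as required.

Finally, (a) and (b) give $|\E_x[G\mid\G_U]-\phi(X_U)|\le2\epsilon$, which implies \eqref{eq:sandwich}.
\end{proof}

We now show that nearly maximal values of $\phi$ are inherited by all large descendants.

\begin{proposition}[Maximum principle]\label{prop:max}
Let $G$ be terminal with values in $[0,1]$, and put $\phi(x)=\E_x[G]$ and $L=\limsup_{x\to\infty}\phi(x)$. For all $b>1$ and $\beta,p>0$, there exists $\epsilon_0>0$ such that, for all large $x$,
\[
\P_x\big(\exists u:X_u\ge x/b,\ \phi(X_u)\le L-\beta\big)\ge p\quad\Longrightarrow\quad\phi(x)\le L-\epsilon_0 .
\]
\end{proposition}

\begin{proof}
Let $S$ be the first generation which contains such a vertex, and let $v$ be the first such vertex in it. With probability at least $p/2$ we have $S<\infty$ and $W_S\le2V(x)/p$. Let $\A$ be the event that $v$ exists and is $\rho$-free. Since $\{v=u\}\in\G_u$, Lemma~\ref{lem:markov} allows us to fix $\rho$ so that, for large $x$,
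\[
\E_x[G;\A]\le(L-\beta/2)\P_x(\A).
\]
By Lemma~\ref{lem:isolate}, $\P_x(\A)\ge c_1$ for some $c_1>0$ which depends only on $b$, $\beta$ and $p$.

Let $\epsilon=c_1\beta/28$. Take $U$ as in Theorem~\ref{thm:memory}, with a fixed $y$ so large that $\phi\le L+\epsilon$ on $E\cap[y,\infty)$. Let $\A'$ be the event that $U$ and $v$ exist, that $v$ is a strict ancestor of $U$, and that $R_v\le\rho X_v$. Then $\A'\in\G_U$ and $\A'\subset\A$.

On $\A\setminus\A'$, either $U$ does not exist, or $T_U$ contains a vertex of size at least $x/b$. By (a) and \eqref{eq:max},
\begin{equation}\label{eq:AA}
\P_x(\A\setminus\A')\le2\epsilon+CV(Ky)/V(x/b),
\end{equation}
which is at most $3\epsilon$ for large $x$. Therefore
\[
\E_x[G;\A^{\mathrm c}]\le\E_x[G;\A'^{\mathrm c}]\le\epsilon+(L+3\epsilon)\P_x(\A'^{\mathrm c})\le L\,\P_x(\A^{\mathrm c})+7\epsilon .
\]
Adding the two bounds gives $\phi(x)\le L-c_1\beta/4$.
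\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We may suppose that $0\le G\le1$. Let $L$ and $L'$ be the upper and lower limits of $\phi$, and suppose that $\beta:=(L-L')/3>0$. Choose $x_n\in E_{k_n}$ with $k_n\to\infty$ and $\phi(x_n)\to L$. By Proposition~\ref{prop:max} and (H5), for $i\in\{j,j+1\}$,
\begin{equation}\label{eq:spread}
\mu_{k_n-i}(\phi\le L-\beta')\to0\quad\text{for all }\beta'>0 .
\end{equation}
In particular, there are points of $E_{k_n-i}$ along which $\phi$ tends to $L$, and we can repeat the argument from them. So \eqref{eq:spread} holds for every non-empty sum $i$ of terms equal to $j$ or $j+1$, and hence for every $i\ge j^2$.

Now apply Proposition~\ref{prop:max} to $1-G$, with $b=q^{j+2}$ and $p=c_0/2$. There exists $\epsilon_0>0$ such that, for large $k$,
\[
z\in E_{k+j}\text{ and }\phi(z)<L'+\epsilon_0\quad\Longrightarrow\quad\mu_k(\phi\ge L'+\beta)<1/2 .
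\]
By \eqref{eq:sandwich}, there exists $K$ such that every interval $[y,Ky]$ with $y$ large contains a point $z$ with $\phi(z)<L'+\epsilon_0$. Taking $Ky=q^{k_n-j^2}$, we find a bounded sequence $i_n\ge j^2$ with $\mu_{k_n-i_n}(\phi<L'+\beta)>1/2$. This contradicts \eqref{eq:spread}.
\end{proof}

\section{Convergence of growth-fragmentations}\label{sec:proofgf}

In this section we prove Theorem~\ref{thm:gf}. Raising all sizes to the power $-\alpha$ gives a system of index $-1$ which satisfies the same assumptions, with different $\gamma$ and $\theta$. Until the final proof, we therefore take $\alpha=-1$. Under $\P_x$, the system is then the image of the system under $\P_1$ by the \emph{dilation} which multiplies all times and sizes by $x$. We take $E=(0,\infty)$ and $V(x)=x^\gamma$.

We use two standard properties of the construction; see~\cite{BertoinGF,BBCK} and~\cite[Chapter 4]{BCR}. The first is the branching property: given the past at a fixed time, the cells then alive generate independent systems, started from their current sizes. The second is the many-to-one formula \eqref{eq:m21}. In it, $Y$ is obtained, by the same time change as a cell, from a L\'evy process $\hat\xi$ with exponent $\kappa(\gamma+\cdot)$, killed at rate $-\kappa(\gamma)$.

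Neither property needs strict inequality in (G1). The first is the Markov property of cells, applied generation by generation. For the second, weighting one cell by $e^{\gamma\xi}$ gives the Esscher transform of $\xi$, killed at rate $-\log\E[e^{\gamma\xi(1)}]$. By the compensation formula, passing to a daughter is a jump with intensity $\int\sum_{i\ge1}e^{\gamma y_i}\delta_{y_i}\Lambda(\dd\mathbf y)$. The total mass of this intensity is at most the killing rate, and summing over generations gives $\hat\xi$.

By (G1), (G3) and Jensen's inequality, $\xi$ has negative mean. Each cell therefore has a finite lifetime, at the end of which its size tends to $0$.

\begin{lemma}\label{lem:gfH}
Under \textup{(G1)--(G3)}, the skeleton satisfies \textup{(H1)--(H4)}.
\end{lemma}

\begin{proof}
$\bullet$ For (H1) and (H2) we use Lemma~\ref{lem:spine}. Its condition (ii) follows from scaling and right-continuity. For (i) we may ignore the killing. Sample $\hat\xi$ at the times of a Poisson process of rate $1$. The resulting random walk is not identically zero, by (G3). Decompose it at its first maximum and use duality \cite[Section XII.2]{Feller}. Its Green measure before it exceeds $D\ge0$ is the convolution of the strict ascending ladder renewal measure, restricted to $[0,D]$, with the weak descending one. Both renewal measures are uniformly bounded on unit intervals.

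So, from any starting point, $\hat\xi$ spends a mean time at most $C(1+D)$ in a unit interval at distance $D$ below a given level, before it exceeds that level. After the time change, the mean time in (i) is at most
\[
C\sum_{k\ge0}ye^{-k}\big(1+k+\log(z/y)\big)\le Cz(y/z)^{1/2}.
\]

$\bullet$ For (H3), take $\theta\le1$ in (G2), and let $\tau$ be the exit time of $\xi$ from $[-1,1]$. Let $f\ge0$ be a smooth function with $f(0)=0$ and $f(y)=1+e^{-\theta y}$ for $|y|\ge1$. By (G2), the generator of $\xi$ applied to $f$ is bounded on $[-1,1]$. Dynkin's formula gives $\E[1+e^{-\theta\xi(\tau)};\tau\le t]\le Ct$. The corresponding age $S$ of the initial cell is at least $x\tau/e$, so Lemma~\ref{lem:line}(i) applies.

$\bullet$ For the first half of (H4), it suffices that the lifetime $\int_0^\infty e^{\xi(s)}\dd s$ be unbounded. If $-\xi$ is not a subordinator, then $\xi$ exceeds any given level with positive probability, and we use the strong Markov property. Otherwise $-\xi$ is a subordinator without drift, and $\P(\xi(t)>-1)>0$ for all $t$.

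$\bullet$ For the second half, (G3) gives $r<1$ such that $\Gamma=\{\mathbf y:\sup_{i\ge0}e^{y_i}\le r^2\}$ has positive measure, which is necessarily finite. Stop the initial cell at its first atom in $\Gamma$. By (G1), the $\gamma$th power of its size, plus the sum of the $\gamma$th powers of the initial sizes of its daughters, is a supermartingale. Also by (G1), atoms with $\sup_{i\ge1}e^{y_i}>r^2$ occur at a finite rate. So with positive probability the first atom in $\Gamma$ occurs before age $\epsilon x$, before any atom of that kind, and before the cell exceeds size $x/r$. Lemma~\ref{lem:line}(ii) applies.
\end{proof}

By scaling, $\P_x(\zeta>t)\le C(x/t)^\gamma$ for all $x,t>0$. We record some properties of the paths.

\begin{lemma}\label{lem:paths}
Almost surely, $F$ is c\`adl\`ag in $\ell^p$ for all $p>\gamma$, the last fragment is well-defined, and $\mathcal T$ is compact with a unique highest point.
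\end{lemma}

\begin{proof}
Fix $\epsilon>0$. A cell which exceeds size $\epsilon$ then stays above $\epsilon/2$ for some fixed time $\delta$ with probability at least $1/2$. At any time, the mean number of cells above $\epsilon/2$ is at most $(2/\epsilon)^\gamma$. Integrating over bounded time intervals, we see that only finitely many cells ever exceed $\epsilon$. Hence $F$ is c\`adl\`ag in $\ell^\infty$. It is bounded in $\ell^\gamma$, by the maximal inequality along rational times and Fatou's lemma. It is therefore c\`adl\`ag in $\ell^p$ for $p>\gamma$.

At any fixed time, the mean number of cells which still have descendants $\delta$ units of time later is at most $C\delta^{-\gamma}$. These cells at the times $0,\delta,2\delta,\dots$ form, with the root, a finite $2\delta$-net of $\mathcal T$. This proves compactness. It also shows that at each rational time before $\zeta$ some cell has descendants up to time $\zeta$.

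Suppose that, for some rational $t$ and $\delta>0$, there are two such cells at time $t$ and $\zeta>t+\delta$, with positive probability. Under $\P_x$, with the same probability, every common ancestor $u$ of the last generation of the skeleton has $H_u\ge\delta x-1$. But by Theorem~\ref{thm:memory}, with $y$ fixed, and (H1), this has probability at most $3\epsilon+o(1)$ as $x\to\infty$, for every $\epsilon$. Uniqueness at rational times follows, and gives both remaining claims.
\end{proof}

Hypothesis (H5) may fail here, for instance when all sizes belong to a countable set. We use continuity in its place.

\begin{lemma}\label{lem:uc}
Suppose that the system is not geometric. Let $G$ be terminal with values in $[0,1]$, and suppose that $\phi(x)=\E_x[G]$ is a uniformly continuous function of $\log x$. Then $\phi(x)$ converges as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $s\in\R$ such that, under $\P_1$, each neighborhood of $e^s$ is visited by the size of some cell with positive probability. Then $\Sigma$ contains a negative number $-s_0$, and is not contained in any discrete subgroup of $\R$. Let $\Sigma'$ be the additive semigroup that it generates. The closure of the image of $\Sigma'$ in the compact group $\R/s_0\Z$ is an infinite closed subgroup, hence the whole group. Thus, for each $\delta>0$, $\Sigma'$ is $\delta$-dense in a neighborhood of $-\infty$.

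Let $L=\limsup\phi$, and choose $x_n\to\infty$ with $\phi(x_n)\to L$. Take $s\in\Sigma$ and $\delta>0$. By scaling and right-continuity, the skeleton contains a vertex with size in $(e^{s-\delta}x_n,e^{s+\delta}x_n)$ with $\P_{x_n}$-probability bounded below. Proposition~\ref{prop:max} and uniform continuity imply that $\phi(e^sx_n)\to L$. By iteration, this holds for all $s\in\Sigma'$.

Given $\epsilon>0$, take $K$ as in Theorem~\ref{thm:memory}. By the density of $\Sigma'$ and uniform continuity, there exists $s<0$ such that $\phi\ge L-\epsilon$ on $[e^sx_n,Ke^sx_n]$ for large $n$. Then \eqref{eq:sandwich} gives $\liminf\phi\ge L-4\epsilon$.
\end{proof}

We consider functions of the cell system which depend only on the genealogy and the sizes. Such a function is called \emph{local} if, for some $h>0$, it is unchanged when the system is replaced by the subsystem issued from any common ancestor of the cells alive at time $\zeta-h$. A local function is terminal for the skeleton, and remains local when composed with a dilation.

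\begin{proposition}\label{prop:observable}
Suppose that the system is not geometric. Let $(\Omega,d)$ be a complete separable metric space with a jointly continuous action $(a,\omega)\mapsto a\cdot\omega$ of the group $(0,\infty)$. Let $\Theta$ be an $\Omega$-valued measurable function of the cell system such that
\begin{itemize}
\item dilating the system by $a$ changes $\Theta$ into $a\cdot\Theta$;
\item for each $\epsilon>0$ there is a local $\Theta_\epsilon$ with $d(\Theta,\Theta_\epsilon)\le\epsilon$.
\end{itemize}
Then the law of $\Theta$ under $\P_x$ converges weakly as $x\to\infty$, and the limit is invariant under the action.
\end{proposition}

\begin{proof}
Let $G$ be local with values in $[0,1]$, and put $\psi(s)=\E_{e^s}[G]$. Let $k$ be a probability density with compact support. Averaging $G$ over the dilations by $e^r$, with weight $k(r)\dd r$, gives a local function. Its expectation under $\P_{e^s}$ is $\int\psi(s+r)k(r)\dd r$, which is uniformly continuous in $s$. By Lemma~\ref{lem:uc}, this converges as $s\to\infty$. The limit does not depend on $k$, since convolution is commutative.

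Let $\sigma$ be uniform on $[0,1]$ and independent of the system, and dilate the system by $e^\sigma$. By the above and the Vitali--Hahn--Saks theorem, the law of any local function of the dilated system converges setwise to a probability measure. The limit is the same if $\sigma$ is conditioned to lie in a subinterval. We apply this to $\Theta_\epsilon$ and use the completeness of the Prokhorov metric. It follows that
\[
(\sigma,e^\sigma\cdot\Theta)\convlaw(\sigma,\Theta_\infty),
\]
with $\Theta_\infty$ independent of $\sigma$. Replacing $x$ by $ax$ shows that $a\cdot\Theta_\infty$ has the law of $\Theta_\infty$. By continuity of the action, $\Theta=e^{-\sigma}\cdot(e^\sigma\cdot\Theta)$ converges in distribution to $e^{-\sigma}\cdot\Theta_\infty$, which has the law of $\Theta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
We return to the original sizes, so that a dilation by $a$ multiplies times by $a$ and sizes by $a^{-1/\alpha}$. The almost sure statements were proved in Lemmas~\ref{lem:gfH} and~\ref{lem:paths}.

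For (i), apply Proposition~\ref{prop:observable} to $\Theta=((F,F_*)((\zeta-t)-),t\ge0)$. The path stopped at time $h$ is local, and is within $e^{-h}$ of $\Theta$ in the usual complete metric on the Skorokhod space. The fixed times of discontinuity of the limit form a countable set which is invariant under scaling, so there are none. This gives convergence at time $1$. It also shows that the limit stopped at time $h$ has the law obtained by setwise convergence in the last proof. It therefore inherits the property that its second coordinate is positive on $(0,h]$.

For (ii), take $\Theta=(\mathcal T,x_*)$, with the complete metric for the local Gromov--Hausdorff topology given in~\cite{ADH}. The ball of radius $h$ around $x_*$ is local, and is within $e^{-h}$ of $\Theta$.
\end{proof}

\section{Convergence of trees and maps}\label{sec:proofdiscrete}

\subsection{Markov branching trees}

Replacing $(a_n)$ by an equivalent sequence, we may suppose that it is strictly increasing, with $a_1\ge1$. We declare that a vertex of mass $n$ has size $a_n$, and we set $V(a_n)=n^2$. By Potter's bounds, $V$ extends to a function satisfying \eqref{eq:V}.

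Under (M2), we have $\E_{a_n}[W_1]\le n\E[\lambda_n]\le(1-c/a_n)V(a_n)$. So \eqref{eq:m21} defines a Markov chain which is killed with probability at least $c/x$ at $x$, and Lemma~\ref{lem:spine} gives (H1) and (H2). Hypothesis (H3) is part of (M2). Under (M1), $H_n/a_n\convlaw\zeta$, and (H4) follows from Lemma~\ref{lem:gfH}.

\begin{proof}[Proof of Theorem~\ref{thm:meso}]
Let $M^{n,h}_j(t)$ be the sum of the $j$ largest masses in generation $\lceil H_n-ht\rceil\vee0$, divided by $b_h$. It is non-decreasing in $t$. Let $\Theta^{n,h}$ consist of the pointed tree $h^{-1}T_n$ and the functions $(M_j^{n,h})_{j\ge1}$. For the latter we use the distance
\[
\sum_{j\ge1}2^{-j}\int_0^\infty e^{-t}\big(|M_j(t)-M_j'(t)|\wedge1\big)\dd t .
\]
Let $\Theta$ be the analogous object for the limiting fragmentation. By Theorem~\ref{thm:gf} and Proposition~\ref{prop:observable}, its dilation $s\cdot\Theta$ converges in distribution as $s\to\infty$ to an object $\Theta_\infty$, which consists of $\mathcal T_\infty$ and the partial sums of $F_\infty$.

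Suppose first that $h\to\infty$ and $a_n/h\to s\in(0,\infty)$. Then $\Theta^{n,h}\convlaw s\cdot\Theta$. Indeed, we may take the convergence in (M1) to be almost sure. The highest vertices then converge to $x_*$, since $x_*$ is unique. Moreover, suppose that two rooted measured trees are at distance $\delta$. A subtree above level $r$ in one of them corresponds to a subset of a single subtree above level $r-C\delta$ in the other. It follows that the monotone functions $M^{n,h}_j$ converge at the continuity points of their limits.

Now let $f$ be Lipschitz with values in $[0,1]$, and let $\epsilon>0$. Restricting to a ball and to a bounded time interval, we can approximate $f(\Theta^{n,h})$ within $\epsilon$ by an $Rh$-terminal function, where $R$ depends only on $f$ and $\epsilon$. Take $K$ as in Theorem~\ref{thm:memory}. Choose $s_0\ge KR$ so that $|\E[f(s\cdot\Theta)]-\E[f(\Theta_\infty)]|\le\epsilon$ for $s\ge s_0$. By the previous paragraph, for large $h$,
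\[
\big|\E[f(\Theta^{n,h})]-\E[f(\Theta_\infty)]\big|\le2\epsilon\quad\text{for all $n$ with }a_n\in[s_0h,Ks_0h].
\]
By \eqref{eq:sandwich}, the same holds with $7\epsilon$ for all $n$ with $a_n\ge Ks_0h$. Hence $\Theta^{n,h}\convlaw\Theta_\infty$ when $h\to\infty$ and $h/a_n\to0$. The functions $M_j^{n,h}$ are monotone and their limits are almost surely continuous at $1$, so their values at $1$ converge too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
We check (H5). Fix $r_3\in(r_1,r_2)$ and put $r=r_3/r_2\in(r_3,1)$. Follow the largest child at each step, and let $v$ be the first vertex on this line with mass less than $rn$. Since $F_1(t)\to1$ as $t\to0$, (M1) gives $c'>0$ such that the line still has mass at least $rn$ in generation $\lceil c'a_n\rceil$ with probability at least $1/2$. If $rn\le n'\le n$, then $[r_1n,r_3n]\subset[r_1n',r_2n']$. By (M3), for large $n$,
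\begin{equation}\label{eq:box}
\P\big(|v|=m,\ v\text{ has mass }k\big)\ge\frac c{na_n},\qquad1\le m\le c'a_n,\quad r_1n\le k\le r_3n .
\end{equation}
Summing over $m$, the mass of $v$ takes each value in $[r_1n,r_3n]$ with probability at least $c/n$.

Choose $q>1$ and $j$ such that $[q^{-j-2},q^{-j+1}]\subset(r_1^{-\alpha},r_3^{-\alpha})$. By regular variation, (H5) holds with $\mu_k$ uniform on $E_k$. The forest in the statement is terminal and takes countably many values, so Theorem~\ref{thm:conv} gives convergence in total variation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In both cases the limiting fragmentation is not geometric. The first inequality in (M2) follows from (M3) for large $n$, and from $\lambda_n<n$ for the other values.

(i) Let $(p_i)$ be the offspring law, $(S_n)$ the random walk whose steps equal $i-1$ with probability $p_i$, and $(B_n)$ a norming sequence for it. Take $a_n=n/B_n$. By Duquesne~\cite{Duquesne} and Miermont~\cite{Miermont} (Bertoin~\cite{BertoinSSF} for index $2$), $T_n$ converges after rescaling to the tree of a stable fragmentation. Its dislocation measure satisfies \eqref{eq:numoment} with $\theta=1$ \cite[Section 3.5]{HM04}. This is (M1).

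By Kortchemski~\cite[Theorem 1]{Kortchemski}, the largest generation of $T_n$ has at least $uB_n$ vertices with probability at most $Ce^{-cu}$, for all $u\ge0$. If $H_n<m$, some generation has at least $n/m=(a_n/m)B_n$ vertices. This gives the second inequality in (M2).

The probability that $i$ independent unconditioned trees have $m$ vertices in total is $(i/m)\P(S_m=-i)$. Write $t_n$ for the value of this when $i=1$ and $m=n$. For $0.6n\le k\le0.7n$ and $m=n-1-k$,
\[
\P(\lambda_n=k)=\frac{t_k}{t_n}\sum_{i\ge2}ip_i\,\frac{i-1}{m}\,\P(S_m=1-i).
\]
By Gnedenko's local limit theorem, $t_k/t_n\ge c$ and $\P(S_m=1-i)\ge c/B_m$ for $i\le B_m$. The norming sequence satisfies $\sum_{i\le B_m}i(i-1)p_i\ge cB_m^2/m$ for large $m$. Hence $\P(\lambda_n=k)\ge cB_m/m^2\ge c/(na_n)$, which is (M3).

(ii) These trees are binary and satisfy (M1), with $a_n$ proportional to $n^{-\alpha}$ for some $\alpha\in(-1,0)$; see~\cite{HMPW,HM12}. Their explicit splitting rules give
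\[
ck^{\alpha-1}\le\P(\lambda_n=n-k)\le Ck^{\alpha-1},\qquad1\le k\le n/2 .
\]
This gives (M3), and also $\E[1-\lambda_n/n]\le C/a_n$. Follow the largest child until the first generation $S$ in which its mass is at most $n/2$. The mean mass lost by time $S\wedge t$ is at most $Ctn/a_n$, so $\P(S\le t)\le Ct/a_n$. The mass at time $S$ is at least $n/4$, and Lemma~\ref{lem:line}(i) completes the proof of (M2).
\end{proof}

\subsection{Planar maps}\label{sec:proofmaps}

We recall the peeling description of first-passage percolation, due to Budd~\cite{Budd} and Budd and Curien~\cite{BuddCurien}; see also~\cite{Curien}. Let $w_\ell$ be the total weight of the maps whose root face has degree $2\ell$, with $w_0=1$.

Explore $\mathfrak M_\ell$ at unit speed from its root. At each time, the unexplored part consists of \emph{holes}. Given the past, these are filled in with independent Boltzmann maps of the corresponding perimeters, with exponential edge lengths. A hole of half-perimeter $i\ge1$ changes at rate $2i$. It then becomes a hole of half-perimeter $i+k-1$ with probability $q_kw_{i+k-1}/w_i$, or an ordered pair of holes of half-perimeters $j$ and $i-1-j$ with probability $w_jw_{i-1-j}/w_i$. Holes of perimeter $0$ are discarded. The holes thus form a branching system, whose extinction time $\zeta$ is the maximal distance from the root.

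For a suitable constant $c_{\mathbf q}$, the formulas $\pi(k)=q_{k+1}c_{\mathbf q}^k$ for $k\ge0$ and $\pi(k)=2w_{-1-k}c_{\mathbf q}^k$ for $k\le-1$ define a probability measure on $\Z$. When $\mathbf q$ is critical of type $a\in(2,5/2]$, this measure is centered and, as $k\to\infty$,
\begin{equation}\label{eq:pi}
k^a\pi(-k)\to p_-\in(0,\infty),\qquad k^{a-1}\pi([k,\infty))\to p_+\in[0,\infty);
\end{equation}
see~\cite[Chapter 5]{Curien}. We use nothing else about $\mathbf q$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
We declare that a hole of half-perimeter $\ell$ has size $x=\ell^{a-2}$, and we set $V(x)=1/\pi(-1-\ell)$. This is comparable to a positive power of $x$. The mean number of holes of half-perimeter $j\ge1$ produced when a hole of half-perimeter $i$ changes is
\begin{equation}\label{eq:mean}
\pi(j-i)\,\frac{\pi(-1-j)}{\pi(-1-i)} .
\end{equation}
Hence \eqref{eq:m21} holds. In terms of half-perimeters, $Y$ is the random walk with step law $\pi$, which jumps at rate $2i$ from $i$ and is killed on leaving $\{1,2,\dots\}$. By \eqref{eq:pi}, its killing rate is at least $c/x$.

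By \eqref{eq:pi} and the maximal inequality of Pruitt~\cite{Pruitt}, for fixed $\delta>0$ the walk moves by more than $\delta\ell$ within $k$ steps with probability at most $Ck\ell^{1-a}$. So, for $\delta\in(0,1)$,
\begin{equation}\label{eq:exit}
\P\big(\text{the walk from $\ell$ leaves $[(1-\delta)\ell,(1+\delta)\ell]$ by time }t\big)\le C_\delta\,t/x .
\end{equation}
Lemma~\ref{lem:spine} now gives (H1) and (H2).

Follow the larger hole at each split, until the time $S$ at which its half-perimeter leaves $[0.9\ell,1.1\ell]$. For large $\ell$, the half-perimeter at time $S$ is at least $0.4\ell$. The ratios in \eqref{eq:mean} telescope, so the law of this stopped path is at most $V(x)/V(Z_0)\le C$ times that of the stopped walk. The first inequality is an equality on paths which exit upwards. In particular, \eqref{eq:exit} also holds for the larger hole when $\delta\le0.1$, and Lemma~\ref{lem:line}(i) gives (H3).

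The walk is centered and attracted to a stable law of index $a-1>1$. With probability bounded below, it therefore exits the interval upwards, at a point below $C\ell$. The same is then true of the larger hole. By iteration, any fixed multiple of $x$ is exceeded with probability bounded below, and (H3) gives the first half of (H4).

Before time $S$, the larger hole jumps to each $j\in[0.6\ell,0.7\ell]$ at rate at least $c\ell^{1-a}=c/(\ell x)$. With \eqref{eq:exit}, this gives $c'>0$ such that
\begin{equation}\label{eq:boxmap}
\P_x(S\in\dd t,\ Z_0=j^{a-2})\ge\frac{c\,\dd t}{\ell x},\qquad0\le t\le c'x,\quad0.6\ell\le j\le0.7\ell .
\end{equation}
On this event, all the holes which have left the line have half-perimeter at most $\ell/2$. By \eqref{eq:mean}, the total weight $V$ does not increase in mean at any step. Lemma~\ref{lem:line}(ii) gives the second half of (H4).

For (H5), choose $q>1$ and $j$ so that $[q^{-j-2},q^{-j+1}]\subset(0.6^{a-2},0.7^{a-2})$. Start a hole from a uniform point of $E\cap[q^{k+1/3},q^{k+2/3}]$, and follow the larger hole for an independent uniform time in $[0,1]$. By \eqref{eq:exit}, the final size lies in $E_k$ with probability tending to $1$. Let $\mu_k$ be its law conditioned on this event. We integrate \eqref{eq:boxmap} over $[0,\lfloor c'x\rfloor]$ and use the Markov property at $S$. The law of the size of the larger hole at time $\lceil S\rceil$ is then at least $c\mu_k$, which is (H5).

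The farthest point is the point at which the last edge is completed. It is unique, because almost surely no two changes occur at the same time. The ball of radius $h$ around it is unexplored at every time before $\zeta-h$. If a single hole is the ancestor of all the holes present at time $\zeta-h-1$, this ball is therefore the same as in the map which fills in that hole. That map and its edge lengths are determined by its exploration, which we record in the marks. So the ball is terminal, and Theorem~\ref{thm:conv} applies.
\end{proof}

\section{A local limit theorem for the height}\label{sec:llt}

We finish by proving Theorem~\ref{thm:llt}. The idea is that \eqref{eq:box} gives the law of the height a smooth component, while by loss of memory the remainder is no rougher than the whole.

For a finite measure $\mu$ on $\Z$, put $D_j(\mu)=\frac12\sum_k|\mu(k+j)-\mu(k)|$. This is a translation-invariant seminorm, bounded by the total mass. For an event $B$, write $D_j(H;B)$ for its value on the measure $\P_x(H\in\cdot\,;B)$, and write $D_j(H)$ when $B$ is the sure event. Set
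\[
\omega(\delta)=\limsup_{x\to\infty}\max_{|j|\le\delta x}D_j(H),\qquad\omega=\lim_{\delta\downarrow0}\omega(\delta).
\]

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
We first show that $\omega=0$. Let $x=a_n$, let $v$ be as in \eqref{eq:box}, and fix a small $\rho>0$. Here $W_k\le V(x)$ for all $k$. By Lemma~\ref{lem:isolate}, \eqref{eq:box} remains true on the event $\{R_v\le\rho X_v\}$, with a constant depending on $\rho$.

We add an independent uniform variable to all the $\sigma$-fields $\G_u$, and use it to thin this event. We obtain an event $\A_0\in\G_v$, of probability $p>0$ not depending on $n$, on which $R_v\le\rho X_v$. Given $\A_0$, the generation and the mass of $v$ are uniform on the box in \eqref{eq:box}. Thus, given $\A_0$, $|v|$ is uniform on $\{1,\dots,\lfloor c'x\rfloor\}$ and independent of $H_v$.

Let $\A=\A_0\cap\{H_v\ge R_v\}$. On $\A$ we have $H=|v|+H_v$. By (H3), $\P_x(\A_0\setminus\A)\le C\rho p$, which is at most $p/2$ for small $\rho$. Consequently,
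\begin{equation}\label{eq:smooth}
D_j(H;\A)\le Cp(\delta+\rho),\qquad|j|\le\delta x,
\end{equation}
where $C$ does not depend on $\rho$.

Fix $\epsilon>0$, and take $U$ as in Theorem~\ref{thm:memory} with $h=1$ and $y=x/K'$. Let $\A'$ be the event that $\A_0$ holds, $U$ exists and $v$ is a strict ancestor of $U$. Then $\A'\in\G_U$ and $\A'\subset\A$. As in \eqref{eq:AA}, $\P_x(\A\setminus\A')\le3\epsilon$ if the constant $K'$ is large enough.

Given $\G_U$, the law of $H=|U|+H_U$ is within $\epsilon$ of a translate of the law of $H$ under $\P_{X_U}$. Moreover, $|j|\le\delta x$ implies $|j|\le K'\delta X_U$. Therefore
\[
\limsup_{x\to\infty}\max_{|j|\le\delta x}D_j(H;\A^{\mathrm c})\le(1-p/2)\,\omega(K'\delta)+C\epsilon .
\]
We add \eqref{eq:smooth}, and let $\delta\to0$ and then $\epsilon\to0$. This gives $\omega\le Cp\rho+(1-p/2)\omega$, that is, $\omega\le2C\rho$. As $\rho$ is arbitrary, $\omega=0$.

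Let $f_n(t)=a_n\P(H_n=\lfloor a_nt\rfloor)$. We have shown that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|s|\le\delta}\|f_n(\cdot+s)-f_n\|_1=0 .
\]
By (M1), the measures $f_n(t)\dd t$ converge weakly to the law of $\zeta$. By the Kolmogorov--Riesz theorem, $(f_n)$ is relatively compact in $L^1$. Every limit point is a density for $\zeta$, and the result follows.
\end{proof}

\end{document}
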